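\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\oS}{\overline S}
\newcommand{\ff}{\mathfrak f}
\newcommand{\hh}{\mathfrak h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\large\bf A direct construction of the Weyl-type solutions\\ for differential systems with a singularity.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

{\bf Abstract.} We give a short proof of Ignatyev's theorems on the $n\times n$ system $y'-x^{-1}Ay-q(x)y=\rho By$. They concern the existence of the Weyl-type solutions, their behavior for $\rho\to0$ and $\rho\to\infty$, and uniqueness in the inverse scattering problem. All of them are derived from one contraction estimate for small potentials. Smoothness of $q$ is needed only for the rate in the asymptotics; elsewhere $q\in L_1(0,\infty)$ suffices.

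\bigskip
{\bf 1. Introduction.} The subject of this paper is the system
\[
y'-x^{-1}Ay-q(x)y=\rho By,\quad x>0, \tag{1.1}
\]
where $\rho$ is the spectral parameter, $A$ and $B$ are constant $n\times n$ matrices, and the matrix function $q$ is the potential.

For $A=0$ the scattering theory of such systems goes back to Beals and Coifman \cite{BC}. Scalar higher-order equations with a singularity were studied by Yurko \cite{Y93}, \cite{Y95}, under a decay condition on the coefficients at $x=0$. Ignatyev \cite{I17} treated (1.1) for $q\in W^1_1[0,\infty)$ with no such condition. He constructed the {\it Weyl-type solutions}, which have prescribed behavior at both ends of the half-line, described their dependence on $\rho$, and deduced a uniqueness theorem for the inverse problem.

His method, adapted from Beals, Deift and Tomei \cite{BDT}, starts from Volterra equations in the exterior algebra $\wedge\mathbb C^n$. Their solutions, the {\it fundamental tensors}, are estimated for large and small $\rho$ and are shown to be decomposable. The factors obtained neither solve (1.1) nor depend holomorphically on $\rho$. Each of the four limits $x\to0,\infty$ and $\rho\to0,\infty$ of the Weyl-type solutions then requires its own argument. The later papers \cite{I20} (where $q\in L_1\cap L_p$, $p>2$) and \cite{I21} rest on the same construction, and we know of no other.

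Our approach is as follows. The unperturbed Weyl-type solutions are ordered by growth in the same way at $0$ and at $\infty$. Hence Levinson's dichotomy condition holds on the whole half-line, uniformly in a closed sector of the $\rho$-plane {\it including its vertex}. For a small potential this gives the Weyl-type solutions by a Neumann series (Lemma 3.1). We apply that lemma three times: to the part of $q$ near $0$, to the part of $q$ near $\infty$, and, for large $\rho$, to the potential left after one explicit substitution. The rest is Cramer's rule. No integral equation for tensors, decomposability theorem or induction on $k$ is needed. Tensors appear only in the short Lemma 3.2, so that the results can be stated in their original form.

Theorem 4.1 below contains Theorem 4.1, Lemma 4.2 and Theorem 4.4 of \cite{I17} (arXiv numbering). Theorem 4.2 contains Theorem 4.3 of \cite{I17}, with a smaller remainder. Theorem 5.1 is the uniqueness theorem of \cite{I17}, for all integrable potentials. No result of \cite{I17}, \cite{I20}, \cite{I21} is used in the proofs.

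The tools are classical. Integrating different components from different endpoints is the method of Levinson \cite{L}, \cite[Ch.~3]{CL}. It is used for small potentials in \cite{BC} and for Jost solutions and the Evans function in \cite{GLM}. Related integral equations give Birkhoff-type solutions of singular equations for large $\rho$ in \cite{Y93}, \cite{Bo}. The substitution in Section 4 is of Harris--Lutz type \cite{HL}, and its coefficient $p$ also occurs in the asymptotic formula of \cite{I21}. Our weight is a holomorphic variant of the weights in \cite{I17}, \cite{I20} and of the factor $x/(1+|\rho|x)$ familiar from radial Schr\"odinger equations. The argument with Liouville's theorem in Section 5 is that of \cite{I17}. Our contribution is to combine these tools so that a single estimate covers all $x$ and $\rho$.

The following assumption is in force throughout.

\medskip
{\bf Assumption 1.} $n>2$ and $B=\diag(b_1,\dots,b_n)$, where the $b_j$ are distinct nonzero complex numbers with zero sum. The matrices $A$ and $q(x)$ have zero diagonal, and $q\in L_1(0,\infty)$. The eigenvalues of $A$ satisfy $\re\mu_1<\dots<\re\mu_n$ and $\mu_j-\mu_k\notin\mathbb Z$ for $j\ne k$.

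\medskip
We write $Y_k$ for the $k$-th column of a matrix $Y$, or for its $k$-th diagonal entry if $Y$ is introduced as a diagonal matrix. We use the operator norm and put $\|q\|_1=\int_0^\infty\|q(t)\|\,dt$. The letter $K$ denotes various constants independent of $x$, $t$, $\rho$ and the potential.

\bigskip
{\bf 2. Solutions of the unperturbed system.}

In this section $q=0$:
\[
y'=Q_0y,\qquad Q_0:=x^{-1}A+\rho B. \tag{2.1}
\]
Let $\Sigma$ be the union of the lines $\re(\rho b_j)=\re(\rho b_k)$, $j\ne k$. It divides the plane into open sectors $S_1,\dots,S_N$, numbered counterclockwise. As in \cite{I17} we take $N>2$, so each sector has opening less than $\pi$. Fix a sector $S=S_\nu$ and a branch of the argument on $\oS\setminus\{0\}$. Let $R_1,\dots,R_n$ be the numbers $b_j$ ordered so that $\re(\rho R_1)<\dots<\re(\rho R_n)$ for $\rho\in S$, and put
\[
R=\diag(R_1,\dots,R_n),\qquad \mu=\diag(\mu_1,\dots,\mu_n).
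\]
Let $\ff$ be the permutation matrix with $B\ff=\ff R$, and fix $\hh$ with $A\hh=\hh\mu$, $\det\hh=1$. The matrices $A,B,q,\mu,R$ have zero trace. In particular, the determinant of $n$ solutions of (1.1) does not depend on $x$.

We use two textbook facts on singular points, \cite[Ch.~4, Theorem 4.1]{CL} and \cite[Theorem 12.3]{W}. The system $dy/dz=(z^{-1}A+B)y$ has fundamental matrices, holomorphic on $\oS\setminus\{0\}$, of the form
\[
c(z)=\hat c(z)z^\mu,\qquad e(z)=\bigl(\ff+O(z^{-1})\bigr)\exp(zR)\quad(z\to\infty,\ z\in\oS),
\]
where $\hat c$ is entire and $\hat c(0)=\hh$. There is no power of $z$ in $e(z)$ because $A$ has zero diagonal. Note that $\det e=\det\ff=\pm1$. As in \cite{I17}, we assume from now on

\medskip
{\bf Condition $R_0$.} In every sector, $\Delta^0_k:=\det(e_1,\dots,e_{k-1},c_k,\dots,c_n)\ne0$ for $k=1,\dots,n$.

\medskip
The following linear algebra will serve for both (2.1) and (1.1). Let $E$, $C$ be two fundamental matrices of one system, and let $\Delta_k=\det(E_1,\dots,E_{k-1},C_k,\dots,C_n)$. The relation
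\[
E_k+\sum_{j<k}u_{jk}E_j=\sum_{j\ge k}l_{jk}C_j \tag{2.2}
\]
is a linear system with determinant $\pm\Delta_k$ for the $n$ constants $u_{jk}$, $l_{jk}$. If it holds at one point, it holds everywhere. Suppose that it is solvable for each $k$. Then $Eu=Cl$, where $l$ is lower triangular and $u$ is {\it unitriangular}, by which we mean upper triangular with unit diagonal. Expressing the first $k-1$ columns of this matrix through $E$ and the others through $C$, and taking the determinant, we get
\[
\det E=\Delta_k\,l_{kk}\cdots l_{nn}. \tag{2.3}
\]

By Condition $R_0$ this applies to $e$, $c$ and gives the matrix $\psi^0:=eu^0=cl^0$. The diagonal part $L$ of $l^0$ is invertible by (2.3).

Let $\omega$ be the point of modulus one on the bisector of $S$. For $x>0$ and $\rho\in\oS$ put
\[
\lambda=\lambda(x,\rho):=\rho+\frac{\omega}{x}\in S,\qquad W(x,\rho):=\lambda^{-\mu}\exp(\rho xR).
\]
Since $\re(\rho\bar\omega)\ge0$,
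\[
|\lambda|\ \text{decreases in }x,\qquad |\lambda|\ge\max(|\rho|,x^{-1}). \tag{2.4}
\]
Finally, omitting the argument $\rho$ of the diagonal matrix $W$, define
\[
U(z):=\psi^0(z)z^{-\mu}(z+\omega)^\mu\exp(-zR),\qquad
g_{jk}(x,t):=\frac{W_j(x)W_k(t)}{W_k(x)W_j(t)}.
\]

\medskip
{\bf Lemma 2.1.}
\begin{enumerate}
\item $U$ extends continuously to $\oS$ with $U(0)=\hh L\omega^\mu$, and $U$, $U^{-1}$ are bounded there. For each $\rho\in\oS$ the product $U(\rho x)W(x,\rho)$ is a fundamental matrix of (2.1).
\item Let $\rho\in\oS$. Then $|g_{jk}(x,t)|\le K$ for $j\ge k$, $t\ge x$, and for $j<k$, $t\le x$. For fixed $t$ we have $g_{jk}(x,t)\to0$ as $x\to0$ if $j>k$, and as $x\to\infty$ if $j<k$ and $\rho\in S$.
\end{enumerate}

{\bf Proof.} The nonzero entries of $z^\mu l^0z^{-\mu}$ are $l^0_{jk}z^{\mu_j-\mu_k}$ with $j\ge k$. So $\psi^0(z)z^{-\mu}=\hat c(z)z^\mu l^0z^{-\mu}\to\hh L$ as $z\to0$. The nonzero entries of $\exp(zR)u^0\exp(-zR)$ are $u^0_{jk}\exp(z(R_j-R_k))$ with $j\le k$. This unitriangular matrix is therefore bounded in $\oS$ and tends to $I$ along each ray in $S$. Consequently
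\[
U(z)=\ff\exp(zR)u^0\exp(-zR)+O(z^{-1}),\qquad z\to\infty,\ z\in\oS. \tag{2.5}
\]
Thus $U$ is bounded, and so is $U^{-1}$ because $\det U=\det\ff$. The product $U(\rho x)W(x,\rho)$ equals $\psi^0(\rho x)\rho^{-\mu}$ for $\rho\neq0$ and $\hh Lx^\mu$ for $\rho=0$. This proves the first part.

Since $\arg\lambda$ is bounded,
\[
|g_{jk}(x,t)|\le K\left|\frac{\lambda(t,\rho)}{\lambda(x,\rho)}\right|^{\re(\mu_j-\mu_k)}
\exp\bigl((x-t)\re(\rho R_j-\rho R_k)\bigr).
\]
By (2.4), both factors after $K$ are at most $1$ in the two stated ranges. The first tends to zero as $x\to0$ if $j>k$. The second tends to zero as $x\to\infty$ if $j<k$ and $\rho\in S$. \hfill$\Box$

\bigskip
{\bf 3. Fundamental matrices and tensors.}

Denote by $\mathcal H$ the class of functions of $\rho$ that are continuous in $\oS$ (including $\rho=0$) and holomorphic in $S$. We begin with small potentials.

\medskip
{\bf Lemma 3.1.} There is $\delta>0$ with the following property. Let $r$ be any matrix function, not necessarily off-diagonal, with $\|r\|_1\le\delta$. Then for $\rho\in\oS$ the system $y'=(Q_0+r)y$ has a fundamental matrix
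\[
\Phi[r](x,\rho)=U(\rho x)M(x,\rho)W(x,\rho),\qquad \|M(x,\rho)-I\|\le K\|r\|_1\le\tfrac12. \tag{3.1}
\]
The limit $D(\rho):=\lim_{x\to0}M(x,\rho)$ exists and is diagonal. The functions $D$ and $\Phi[r](x,\cdot)$ belong to $\mathcal H$, and
\begin{align}
\Phi[r]&=(\hh LD+o(1))\,x^\mu, && x\to0, \tag{3.2}\\
\Phi[r]&=(\ff\,\Gamma(x,\rho)+o(1))\exp(\rho xR)\rho^{-\mu}, && x\to\infty,\ \rho\ne0. \tag{3.3}
\end{align}
Here $\Gamma$ is bounded and unitriangular, and $\Gamma=I$ for $\rho\in S$.

\medskip
{\bf Proof.} Put $V(t,\rho)=U^{-1}(\rho t)r(t)U(\rho t)$ and consider the equation $M=I+\mathcal KM$, where
\[
(\mathcal KM)_{jk}(x,\rho)=
\begin{cases}
\displaystyle\phantom{-}\int_0^x g_{jk}(x,t)\,(VM)_{jk}(t,\rho)\,dt, & j<k,\\[3mm]
\displaystyle-\int_x^\infty g_{jk}(x,t)\,(VM)_{jk}(t,\rho)\,dt, & j\ge k.
\end{cases}
\]
By Lemma 2.1 the integrands are bounded by $K\|r(t)\|\sup\|M\|$. Hence $\mathcal K$ acts, with norm at most $K\|r\|_1$, in the Banach space of bounded continuous matrix functions on $(0,\infty)\times\oS$ that are holomorphic in $\rho\in S$. For small $\delta$ the Neumann series gives a solution $M$ in this space, with the bound in (3.1).

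By the integral equation, $Z=W^{-1}MW$ satisfies
\[
Z'=W^{-1}VMW=(UW)^{-1}r\,(UW)Z.
\]
Since $UW$ solves (2.1), the invertible matrix $\Phi[r]=UWZ$ solves $y'=(Q_0+r)y$.

Let $x\to0$. For $j<k$ the interval of integration shrinks, so $M_{jk}\to0$. For $j>k$ the same holds by Lemma 2.1 and dominated convergence. Since $g_{kk}=1$,
\[
M_{kk}\to D_k=1-\int_0^\infty(VM)_{kk}\,dt\in\mathcal H.
\]
Together with $U(\rho x)\to\hh L\omega^\mu$ and $Wx^{-\mu}\to\omega^{-\mu}$ this gives (3.2).

Let $x\to\infty$. For $j\ge k$ the interval shrinks, so $M_{jk}\to\delta_{jk}$. If $\rho\in S$, then also $M_{jk}\to0$ for $j<k$, by dominated convergence. Together with (2.5) and $\lambda\to\rho$ this gives (3.3). \hfill$\Box$

\medskip
An arbitrary potential is small near each end of the half-line. This gives two fundamental matrices.

\medskip
{\bf Corollary 3.1.} For $\rho\in\oS$ system (1.1) has fundamental matrices $C(x,\rho)$, $E(x,\rho)$ that belong to $\mathcal H$ for each $x$ and satisfy
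\begin{align}
C&=(\hh+o(1))\,x^\mu, && x\to0, \tag{3.4}\\
E&=(\ff\,\Gamma(x,\rho)+o(1))\exp(\rho xR)\rho^{-\mu}, && x\to\infty,\ \rho\ne0, \tag{3.5}
\end{align}
with $\Gamma$ as in Lemma 3.1. Moreover, $\det E=\det\ff$.

\medskip
{\bf Proof.} Let $r_0$ and $r_1$ be equal to $q$ on $(0,x_0]$ and on $[x_1,\infty)$ respectively, and to zero elsewhere. Choose $x_0,x_1>0$ so that $\|r_0\|_1,\|r_1\|_1\le\delta$. Put
\[
C=\Phi[r_0](LD)^{-1}\ \text{ on }(0,x_0],\qquad E=\Phi[r_1]\ \text{ on }[x_1,\infty),
\]
where $D$ corresponds to $r_0$. Continue both to $(0,\infty)$ as solutions of (1.1). The transition matrix of (1.1) between two points of $(0,\infty)$ is entire in $\rho$, so $C,E\in\mathcal H$. The value of $\det E$ follows from (3.5) for $\rho\ne0$ and by continuity for $\rho=0$. \hfill$\Box$

\medskip
We now relate $C$ and $E$ to the objects of \cite{I17}. System (1.1) induces a system on $\wedge^m\mathbb C^n$, whose solutions are the linear combinations of wedge products of $m$ solutions of (1.1). For $\rho\in\oS\setminus\{0\}$ the {\it fundamental tensors} are solutions of the induced systems such that
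\begin{align*}
F_k&=\exp\bigl(\rho x(R_1+\dots+R_k)\bigr)(\ff_1\wedge\dots\wedge\ff_k+o(1)), && x\to\infty,\\
T_k&=(\rho x)^{\mu_k+\dots+\mu_n}(\hh_k\wedge\dots\wedge\hh_n+o(1)), && x\to0.
\end{align*}
We put $F_0=1$. In \cite{I17} solutions with these asymptotics are obtained from Volterra equations. The next lemma shows that the asymptotics determine them.

\medskip
{\bf Lemma 3.2.} The fundamental tensors exist and are unique:
\[
F_k=\rho^{\mu_1+\dots+\mu_k}E_1\wedge\dots\wedge E_k,\qquad
T_k=\rho^{\mu_k+\dots+\mu_n}C_k\wedge\dots\wedge C_n .
\]

{\bf Proof.} These products have the required asymptotics by (3.4) and (3.5), since $\Gamma$ is bounded and unitriangular. Let $Y$ be the difference of two solutions with the asymptotics of $F_k$. For $j_1<\dots<j_{n-k}$ the product $Y\wedge E_{j_1}\wedge\dots\wedge E_{j_{n-k}}$ does not depend on $x$. It tends to zero as $x\to\infty$, because
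\[
\re\rho(R_1+\dots+R_k+R_{j_1}+\dots+R_{j_{n-k}})\le\re\rho(R_1+\dots+R_n)=0 .
\]
So all these products vanish, and $Y=0$. For $T_k$, multiply by $k-1$ distinct columns of $C$, let $x\to0$, and use $\re(\mu_k+\dots+\mu_n+\mu_{j_1}+\dots+\mu_{j_{k-1}})\ge0$. \hfill$\Box$

\bigskip
{\bf 4. Weyl-type solutions.}

\medskip
{\bf Definition 4.1} (\cite{I17}). For $\rho\in S$, a {\it $k$-th Weyl-type solution} is a solution of (1.1) that is $O(x^{\mu_k})$ as $x\to0$ and equals $\exp(\rho xR_k)(\ff_k+o(1))$ as $x\to\infty$.

\medskip
The {\it characteristic function} $\Delta_k(\rho)$ is the coordinate of $F_{k-1}\wedge T_k$ in the standard basis of $\wedge^n\mathbb C^n$. By Lemma 3.2 and $\sum\mu_j=0$,
\[
\Delta_k(\rho)=\det(E_1,\dots,E_{k-1},C_k,\dots,C_n).
\]
This formula also defines $\Delta_k(0)$ and shows that $\Delta_k\in\mathcal H$.

\medskip
{\bf Theorem 4.1.} Let $\rho\in\oS\setminus\{0\}$ and $\Delta_k(\rho)\ne0$.
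\begin{enumerate}
\item Exactly one function $\psi_k(x,\rho)$ satisfies $F_{k-1}\wedge\psi_k=F_k$ and $\psi_k\wedge T_k=0$. It solves (1.1).
\item If $\rho\in S$, then $\psi_k$ is a $k$-th Weyl-type solution, and there is no other.
\item For each $x$ the function $\Delta_k(\rho)\rho^{-\mu_k}\psi_k(x,\rho)$ extends to a function in $\mathcal H$. Thus, off the zeros of $\Delta_k$, the function $\rho^{-\mu_k}\psi_k(x,\rho)$ is holomorphic in $S$ and continuous in $\oS$. This includes the point $\rho=0$ if $\Delta_k(0)\ne0$.
\end{enumerate}

{\bf Proof.} By Lemma 3.2, the two relations in part 1 say that $y=\rho^{-\mu_k}\psi_k$ has, at each $x$, the form
\[
y=E_k+\sum_{j<k}u_{jk}E_j=\sum_{j\ge k}l_{jk}C_j. \tag{4.1}
\]
This is system (2.2). Its solution is unique and independent of $x$, and $\Delta_ku_{jk}\in\mathcal H$ by Cramer's rule. This proves parts 1 and 3.

Now let $\rho\in S$, and let $y=\sum\alpha_jC_j=\sum\beta_jE_j$ be any nonzero solution of (1.1). Let $i$ be the least index with $\alpha_i\ne0$, and $m$ the greatest index with $\beta_m\ne0$. By (3.4) and (3.5),
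\begin{align*}
y&=x^{\mu_i}(\alpha_i\hh_i+o(1)), && x\to0,\\
y&=\rho^{-\mu_m}\exp(\rho xR_m)(\beta_m\ff_m+o(1)), && x\to\infty.
\end{align*}
Hence, whatever the value of $\Delta_k(\rho)$, the function $\rho^{\mu_k}y$ is a $k$-th Weyl-type solution if and only if $y$ has the form (4.1). This proves part 2. \hfill$\Box$

\medskip
Where no $\Delta_k$ vanishes, put $\Psi=(\psi_1,\dots,\psi_n)$. Then $\Psi\rho^{-\mu}=Eu$, so $\det\Psi=\det\ff$. It remains to study large $\rho$.

\medskip
{\bf Theorem 4.2.} As $\rho\to\infty$ in $\oS$, uniformly in $x\in(0,\infty)$,
\[
\Delta_k(\rho)=\Delta_k^0+o(1),\qquad
\Psi(x,\rho)\rho^{-\mu}W^{-1}(x,\rho)=U(\rho x)+o(1). \tag{4.2}
\]
If $q\in W^1_1[0,\infty)$, both remainders are $O(\kappa)$, where $\kappa:=|\rho|^{-1}\ln|\rho|$. In particular, they are $O(\rho^{-\varepsilon})$ for every $\varepsilon\in(0,1)$. In this case, for each fixed $x$,
\[
\psi_k(x,\rho)=\sum_{j\le k}u^0_{jk}\exp(\rho xR_j)\ff_j+O\bigl(\kappa\exp(\rho xR_k)\bigr), \tag{4.3}
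\]
where $u^0_{kk}=1$ and the constants $u^0_{jk}$ do not depend on $q$.

\medskip
{\bf Proof.} Write $q=q_1+q_2$, where $q_1\in W^1_1[0,\infty)$ is off-diagonal and $\eta:=\|q_2\|_1\le\delta/4$. By density, $\eta$ can be made arbitrarily small. If $q\in W^1_1$, we take $q_2=0$. The constants in the $O$-terms below may depend on $q_1$.

Let $p$ be the off-diagonal matrix with entries $(q_1)_{jk}/(b_k-b_j)$, so that $[B,p]=-q_1$. It belongs to $W_1^1$, so it is bounded and tends to zero at infinity. Put
\[
H(x,\rho)=I+\lambda^{-1}p(x).
\]
By (2.4), $H\to I$ both as $x\to0$ and as $x\to\infty$, and $H=I+O(\rho^{-1})$ uniformly in $x$. We take $|\rho|$ so large that $\|H-I\|\le1/2$.

The substitution $y=Hw$ turns (1.1) into $w'=(Q_0+r)w$, where $Hr=qH+[Q_0,H]-H'$. We have
\[
[Q_0,p]=x^{-1}[A,p]-\rho q_1,\qquad 1-\frac\rho\lambda=\frac{\omega}{x\lambda},\qquad
\Bigl(\frac1\lambda\Bigr)'=\frac{\omega}{(x\lambda)^2},
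\]
and therefore
\[
Hr=q_2H+\frac{\omega q_1+[A,p]}{x\lambda}-\frac{\omega p}{(x\lambda)^2}+\frac{q_1p-p'}{\lambda}.
\]
Here $|x\lambda|\ge\max(1,|\rho|x)$ and $|\lambda|\ge|\rho|$. For a bounded integrable function $\varphi\ge0$ and $|\rho|\geq1$, splitting the integral at $|\rho|^{-1}$ and at $1$ gives
\[
\int_0^\infty\frac{\varphi(x)\,dx}{\max(1,|\rho|x)}\le\frac{(1+\ln|\rho|)\sup\varphi+\|\varphi\|_1}{|\rho|}.
\]
Hence $\|r\|_1\le3\eta+O(\kappa)$, which is at most $\delta$ for large $|\rho|$.

Fix such a $\rho$ in the open sector $S$, and apply Lemma 3.1 to the corresponding $r$. The matrix $Y=H\Phi[r](\cdot,\rho)=HUMW$ solves (1.1). Since $H\to I$ at both ends, $Y$ has the asymptotics (3.2) and (3.3), so the columns of $Y\rho^\mu$ are Weyl-type solutions. As shown in the proof of Theorem 4.1, each $Y_k$ then has the form (4.1). Comparing (3.2) with (3.4), we find $l_{kk}=l^0_{kk}D_k$. Now (2.3), for the pairs $E,C$ and $e,c$, gives
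\[
\Delta_k(\rho)\,D_k\cdots D_n=\Delta^0_k .
\]
By (3.1), $\|D-I\|\le K\|r\|_1\le1/2$. So $|\Delta_k(\rho)|\ge(2/3)^n|\Delta^0_k|>0$, and $\Psi=Y\rho^\mu$ by Theorem 4.1. Thus $\Psi\rho^{-\mu}W^{-1}=HUM$, and (3.1) yields
\[
|\Delta_k(\rho)-\Delta^0_k|+\|\Psi\rho^{-\mu}W^{-1}-U(\rho x)\|\le K\eta+O(\kappa)
\]
uniformly in $x>0$ and in large $\rho\in S$.

The lower bound for $|\Delta_k|$ extends to the boundary rays by continuity. By part 3 of Theorem 4.1, so does the last estimate. Since $\eta$ is arbitrarily small, and is zero for $q\in W_1^1$, we obtain (4.2) with the stated remainders. Finally, for fixed $x$ we have $W\rho^\mu=(I+O(\rho^{-1}))\exp(\rho xR)$, so (4.3) follows from (4.2) and (2.5). \hfill$\Box$

\bigskip
{\bf 5. Inverse scattering problem. Uniqueness.}

As in \cite{I17}, we treat the case without discrete spectrum.

\medskip
{\bf Condition $G_0$.} For every $\nu$ and $k$, the function $\Delta_k$ of the sector $S_\nu$ has no zeros in $\oS_\nu$.

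\medskip
Let $\Sigma_\nu$ be the open ray between $S_\nu$ and $S_{\nu+1}$, where $S_{N+1}=S_1$. Under Condition $G_0$, Theorem 4.1 shows that $\Psi$ has boundary values $\Psi_-$ from $S_\nu$ and $\Psi_+$ from $S_{\nu+1}$ on this ray. Both are fundamental matrices of (1.1). Hence $v(\rho):=\Psi_-^{-1}(x,\rho)\Psi_+(x,\rho)$ does not depend on $x$. The function $v$ on $\Sigma\setminus\{0\}$ is called the {\it scattering data}.

Let $\tilde q$ be a second potential, with the same $A$ and $B$. A tilde marks the objects that correspond to it.

\medskip
{\bf Theorem 5.1.} Suppose that Condition $R_0$ holds and that $q$ and $\tilde q$ satisfy Assumption 1 and Condition $G_0$. If $v=\tilde v$ on $\Sigma\setminus\{0\}$, then $q=\tilde q$ almost everywhere.

\medskip
{\bf Proof.} Fix $x>0$ and consider the matrix of spectral mappings
\[
P(\rho):=\Psi\tilde\Psi^{-1}=\bigl(\Psi\rho^{-\mu}W^{-1}\bigr)\bigl(\tilde\Psi\rho^{-\mu}W^{-1}\bigr)^{-1}.
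\]
In each sector both matrices in parentheses have determinant $\pm1$ and belong to $\mathcal H$, by Theorem 4.1. So $P$ is holomorphic off $\Sigma$, continuous up to each side of each ray, and bounded near $\rho=0$. On the rays,
\[
P_+=\Psi_-v\,\tilde v^{-1}\tilde\Psi_-^{-1}=P_- .
\]
By Morera's theorem and the removable singularity theorem, $P$ is entire. Since $U^{-1}$ is bounded, (4.2) shows that $P\to I$ as $\rho\to\infty$. By Liouville's theorem $P\equiv I$.

Thus $\Psi=\tilde\Psi$ for all $x>0$. Subtracting the two systems at any fixed $\rho\notin\Sigma$, we get $(q-\tilde q)\Psi=0$ almost everywhere. Since $\Psi$ is invertible, $q=\tilde q$ almost everywhere. \hfill$\Box$

\end{document}
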